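\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{One Arm, One Chain: A Short Proof of the Regret Bounds for\\ Principal-Agent Problems with Adversarial Agent Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal meets $T$ greedy agents, each belonging to one of $K$ known types, and may offer each agent a payment on one of $N$ arms without seeing its type. Liu, Maiti, Tajdini, Jamieson and Ratliff showed that the minimax regret is $\min\{\sqrt{KT\log N},K\sqrt T\}$ up to factors logarithmic in $K$. The hard direction is the lower bound, for which they build and analyze two different families of instances. We give a proof of about one page, using one family and one application of Pinsker's inequality. It covers all $K\ge3$, $N\ge2$ and $T\ge K^3$, and gives a slightly stronger bound. The proof exploits the fact that the payments on a single arm can select any prescribed chain of sets of types. Counting the sets in these chains also shortens the reduction behind the upper bound, which we prove in full.
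\end{abstract}

\section{Introduction}

A platform that discounts a product sees what the customer buys, but not what kind of customer it has served. Even if it knows how every kind of customer reacts to every discount, it must learn which discount suits the customers who actually arrive. \citet{liu2025} formalized this as a repeated principal-agent problem with adversarial arrivals. Their main result determines the minimax regret for known greedy agents and single-arm incentives, up to factors logarithmic in the number of types. It consists of a lower bound (their Theorem~2.3) and an upper bound (their Theorem~3.1).

Most of their work goes into the lower bound. With few arms, they hide the best \emph{payment}, imitating a multi-armed bandit. With many arms, they fix a payment of $1/T$ and hide the best \emph{arm}, imitating a combinatorial bandit. Each regime has its own preferences, arrival distributions and information-theoretic analysis.

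We show that the two regimes need not be separated. We hide a point of a grid $[m]^M$, and let the arm select a line of the grid and the payment select a point on that line. This takes only $m^{M-1}+1$ arms, so the same construction works all the way down to $N=2$.

\subsection{Problem Statement}

There are $N\ge2$ arms and $K\ge2$ agent types. The principal has rewards $v\in[0,1]^N$, and type $j$ has preferences $\mu^j\in[0,1]^N$. Given an incentive vector $\pi$, which we also call an \emph{offer}, type $j$ selects an arm $b(\pi,j)$ and the principal earns $U(\pi,j)$, where
\[
b(\pi,j)\in\arg\max_{a\in[N]}\{\mu^j_a+\pi_a\},
\qquad
U(\pi,j)=v_{b(\pi,j)}-\pi_{b(\pi,j)}.
\]
The principal knows $v$ and $b$. In round $t$ it makes an offer $\pi_t\in\calD$, while an adversary, who may look at earlier rounds, picks a type $j_t$. Only $b(\pi_t,j_t)$ is revealed. The regret is
\[
R_T=\sup_{\pi\in\calD}\E\sum_{t=1}^T\bigl(U(\pi,j_t)-U(\pi_t,j_t)\bigr).
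\]

\paragraph{Incentive structure and ties.}
Except in Section~\ref{sec:general}, incentives are single-arm, that is, $\calD=\{ye_a:y\in[0,1],\,a\in[N]\}$, and each type breaks ties by a fixed ranking of the arms. Logarithms are natural.

\subsection{Contributions}

\begin{table}[t]
\centering
\caption{Regret for known greedy agents and single-arm incentives, up to absolute constants.}
\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\toprule
 & \textbf{Proved by \citet{liu2025}} & \textbf{Proved here}\\
\midrule
Lower bound & $\sqrt{KT\min\{\log_K N,\;K/\log K\}}$ & $\sqrt{KT\min\{\lceil\log_K N\rceil,\;K\}}$\\[3pt]
Upper bound & $\sqrt{KT\min\{\log(KN),\;K\}}$ & $\sqrt{KT\min\{\log N,\;K\}}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares the bounds. Our main contribution is the proof in Section~\ref{sec:lower}, which replaces the whole of Appendix~C of \citet{liu2025}. It has no case distinction on $N$, and it needs neither the divisibility conditions nor the assumption $K\ge1000$ of their second construction. Drawing the hidden point at random also removes the selection of rarely played actions, the use of Markov's inequality, and the passage from deterministic to randomized algorithms.

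The upper bound was already the easier direction, and here our gain is smaller. We keep their grouping of offers by the set of types that accept, but apply it directly to $\calD$. This removes the preliminary list of thresholds and its perturbation. We then prove the linear bandit bound that is needed instead of citing it. The only outside results used, beyond elementary inequalities, are the chain rule for relative entropy, Pinsker's inequality and the minimax theorem for finite games.

\subsection{Related Work}

The closest work is \citet{liu2025}, and we know of no other proof of their lower bound. Our instance merges their two. It has an equal-revenue payment schedule, like their Appendix~C.1, and about $\log_K N$ blocks of types, like their Appendix~C.2. Perturbing an equal-revenue demand curve is an idea of \citet{kleinberg2003}. \citet{cesabianchi2019} used it to prove an $\Omega(\sqrt{KT})$ bound for pricing with $K$ known valuations, which is essentially our case $M=1$. Comparison with an unperturbed instance comes from \citet{auer2002}, and doing so one block at a time is standard for combinatorial bandits \citep{audibert2014}. What we add is the product of chains, with one arm per line, that lets a single such comparison handle every $N$.

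The reduction from finitely many types to linear bandits is used by \citet{liu2025} and earlier by \citet{bernasconi2023}. Our proof of the linear bandit bound assembles known ideas: minimax duality as in \citet{bubeck2015}, the rank argument for Thompson sampling of \citet{russo2016}, a Tsallis potential as in \citet{lattimore2019}, and an exponent tuned as in \citet{kwon2016} and \citet{eldowa2023}.

\section{Lower Bound for Greedy Choice Model}\label{sec:lower}

In this section we prove the following theorem. Since $\log K>1$ for $K\ge3$, it implies Theorem~2.3 of \citet{liu2025}.

\begin{theorem}\label{thm:lower}
Let $K\ge3$, $N\ge2$ and $T\ge K^3$. There are rewards and preferences such that every algorithm using single-arm incentives, even one that knows them, has regret
\[
R_T\ge\frac1{850}\min\Bigl\{\sqrt{KT\lceil\log N/\log K\rceil},\;K\sqrt T\Bigr\}
\]
under some i.i.d.\ arrival process.
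\end{theorem}

The idea is to index the useful offers by $x\in[m]^M$ and to give them all expected utility $1/2$. A hidden point $\theta$ then adds a small bonus for each coordinate in which $x$ agrees with $\theta$. The bonus is too small for any coordinate of $\theta$ to be learned.

\begin{proof}
Fix integers $M\ge1$ and $m\ge2$ with
\begin{equation}\label{eq:fit}
Mm<K\qquad\text{and}\qquad m^{M-1}<N.
\end{equation}
We prove that $R_T\ge M\sqrt{mT}/300$ for some arrival process, and choose $M$ and $m$ at the end.

\medskip\noindent\textbf{Construction of the instance.}
Name $Mm$ of the types by the pairs $(i,s)\in[M]\times[m]$. At least one spare type remains. For $x\in[m]^M$ define a set of types, a baseline demand and a payment:
\[
S_x=\{(i,s):s\le x_i\},\qquad
q_x=\frac12+\frac{x_1+\dots+x_M}{4Mm}\in\Bigl(\frac12,\frac34\Bigr],\qquad
c_x=1-\frac1{2q_x}\in\Bigl(0,\frac13\Bigr].
\]
Partition $[m]^M$ into the $m^{M-1}$ lines on which only $x_1$ varies. By \eqref{eq:fit} we can list them as $L_1,\dots,L_{N-1}$, padding the list with empty sets. Along a line, both $S_x$ and $c_x$ increase strictly. Let $v=(1,\dots,1,0)$, break ties toward the smaller index, and set
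\[
\mu^j_N=1,\qquad
\mu^j_a=\max\{1-c_x:x\in L_a,\ j\in S_x\}\quad(a<N),\qquad\text{where }\max\emptyset=0.
\]

Consider an offer $ye_a$ with $a<N$ and $y<1$. Type $j$ selects arm $a$ if $j\in S_x$ for some $x\in L_a$ with $c_x\le y$, and selects arm $N$ otherwise. If $L_a$ contains a point $x$ with $c_x\le y$, call the last such point the \emph{label} of the offer. Thus an offer with label $x$ pays at least $c_x$ and is accepted by exactly the types in $S_x$. In particular, for $x\in L_a$ the offer $\pi^x=c_xe_a$ has label $x$.

All remaining offers, including those with $a=N$ or $y=1$, have no label. Under such an offer, all types select the same arm and the utility is at most $0$.

\medskip\noindent\textbf{Construction of the arrivals.}
Put $\eps=\frac M{20}\sqrt{m/T}$. Since $T\ge K^3\ge M^2m^3$, we have $\eps\le1/(20m)$. For $\theta\in\{0,\dots,m\}^M$ let
\[
F_i(0)=0,\qquad F_i(s)=\frac12+\frac s{4m}+\eps\,\mathbf 1\{s=\theta_i\}\quad(s\in[m]).
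\]
Each $F_i$ is increasing and at most $4/5$. We therefore obtain a distribution $p_\theta$ by giving type $(i,s)$ the mass $(F_i(s)-F_i(s-1))/M$ and giving the rest to a spare type. By telescoping,
\begin{equation}\label{eq:demand}
p_\theta(S_x)=q_x+\frac{\eps}{M}\,\bigl|\{i:x_i=\theta_i\}\bigr|\in\Bigl[\frac12,\frac45\Bigr].
\end{equation}
Fix an algorithm. Draw $\theta$ uniformly from $[m]^M$, and then draw the arrivals independently from $p_\theta$. Let $P$ be the joint law of $\theta$, the algorithm's random seed and the $T$ observed arms.

\medskip\noindent\textbf{Bounding the regret.}
We have $(1-c_x)q_x=\frac12$ and $\frac23\le1-c_x\le1$. By \eqref{eq:demand}, given $\theta$, the offer $\pi^\theta$ earns at least $\frac12+\frac23\eps$ in expectation, while an offer with label $x$ earns at most $\frac12+\frac\eps M|\{i:x_i=\theta_i\}|$. Let $T_i$ count the rounds in which the offer has a label $x$ with $x_i=\theta_i$. Writing $R_T(\theta)$ for the regret under $p_\theta$, we get
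\begin{equation}\label{eq:regret}
\E_P[R_T(\theta)]\ge\frac23\eps T-\frac\eps M\sum_{i=1}^M\E_P[T_i].
\end{equation}

\medskip\noindent\textbf{Bounding $\E_P[T_i]$.}
Fix $i$. Define $Q$ like $P$, except that $\theta_i$ is replaced by $0$ when the arrivals are generated. Under $Q$ the uniform variable $\theta_i$ is independent of the offers, so $\E_Q[T_i]\le T/m$.

Condition on $\theta$, the seed and the past observations. The next observation has the same law under $P$ and $Q$ unless the round is counted by $T_i$. In that case, by \eqref{eq:demand}, the two laws are Bernoulli with means in $[\frac12,\frac45]$ that differ by $\eps/M$. The chain rule and the Bernoulli bound in Lemma~\ref{lem:kl} give
\[
\KL(Q\,\|\,P)\le\frac{25}4\cdot\frac{\eps^2}{M^2}\cdot\E_Q[T_i]\le\frac{25\,\eps^2T}{4M^2m}=\frac1{64}.
\]
By Pinsker's inequality, $\E_P[T_i]\le T/m+T/\sqrt{128}\le\frac35T$. Substituting into \eqref{eq:regret}, some $\theta$ has
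\[
R_T(\theta)\ge\Bigl(\frac23-\frac35\Bigr)\eps T=\frac{M\sqrt{mT}}{300}.
\]

\medskip\noindent\textbf{Choice of parameters.}
Take $M=\min\{\lceil\log_KN\rceil,\lfloor(K-1)/2\rfloor\}$ and $m=\lfloor(K-1)/M\rfloor\ge2$. Then \eqref{eq:fit} holds, because $m^{M-1}\le K^{M-1}<N$. Moreover $Mm\ge K-M\ge K/2$ and $M\ge\frac14\min\{\lceil\log_KN\rceil,K\}$. Hence $M^2m\ge\frac K8\min\{\lceil\log_KN\rceil,K\}$, and the theorem follows from $300\sqrt8<850$.
\end{proof}

\noindent\textbf{Remark.}
The choice $m=2$, $M=\min\{\lceil\log_2N\rceil,\lfloor(K-1)/2\rfloor\}$ also satisfies \eqref{eq:fit}. It gives $R_T=\Omega(K\sqrt T)$ as soon as $\log N=\Omega(K)$.

\section{Upper Bounds for Greedy Choice Model}

In this section we replace $\calD$ by a finite set of offers and apply the following linear bandit bound, which is proved in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
For any set $\Pi$ of $n$ offers, there is an algorithm playing in $\Pi$ whose expected regret against each $\pi\in\Pi$ is at most $4\sqrt{KT\max\{2,\log(n/K)\}}$, for every adversary.
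\end{lemma}

Say that $\Pi\subseteq\calD$ \emph{covers} $\calD$ if for each $\pi\in\calD$ there is $\pi'\in\Pi$ with $U(\pi',j)\ge U(\pi,j)-1/T$ for all $j$. In that case the regret against $\calD$ exceeds the regret against $\Pi$ by at most $1$.

\subsection{Algorithm for Single-arm Incentive}

\paragraph{Discretization.}
For $\pi=ye_a$, let $S(\pi)$ be the set of types that receive a positive payment. A type outside $S(\pi)$ selects the arm it would select without incentives, so
\[
U(\pi,j)=\begin{cases}v_a-y,&j\in S(\pi),\\ U(\mathbf 0,j),&j\notin S(\pi).\end{cases}
\]
For each nonempty set $S$ that occurs, keep one offer with $S(\pi)=S$ whose margin $v_a-y$ is within $1/T$ of the supremum over such offers. Together with $\mathbf 0$, these offers cover $\calD$. For a fixed arm $a$ the sets $S(ye_a)$ grow with $y$, so they form a chain with at most $K$ nonempty members. The cover therefore has size $n\le\min\{NK+1,2^K\}$.

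\paragraph{Reduction to linear bandits.}
For this $n$ we have $\max\{2,\log(n/K)\}\le3\min\{\log N,K\}$. Lemma~\ref{lem:linear} now gives Theorem~3.1 of \citet{liu2025}, with no hidden logarithmic factor.

\begin{theorem}\label{thm:upper}
For known greedy agents and single-arm incentives, some algorithm guarantees
\[
R_T\le7\min\bigl\{\sqrt{KT\log N},\;K\sqrt T\bigr\}+1.
\]
\end{theorem}

\noindent\textbf{Remark.}
The algorithm of Lemma~\ref{lem:linear} is an optimal strategy in a finite game, and we do not claim that it is efficient. One can instead run \textsc{Exp3} for linear bandits on the same cover, as \citet{liu2025} do on theirs. Its regret is $O(\sqrt{KT\log n})$ \citep[Chapter~27]{lattimore2020}, which gives their bound in Table~\ref{tab:results}.

\subsection{Algorithm for General Incentive and Other Tie-Breaking Rules}\label{sec:general}

Let $\calD\subseteq[0,1]^N$ and the tie-breaking rule be arbitrary. Round each vector $(U(\pi,j))_{j\in[K]}\in[-1,1]^K$ down to multiples of $1/T$, and keep one offer for each rounded vector that occurs. This is a cover of size at most $(2T+1)^K$. Lemma~\ref{lem:linear} then gives Theorem~3.2 of \citet{liu2025} from their final covering step alone, without their decomposition into polytopes.

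\begin{theorem}\label{thm:general}
For known greedy agents and any $\calD\subseteq[0,1]^N$, some algorithm guarantees
\[
R_T\le4K\sqrt{T\log(2T+1)}+1.
\]
\end{theorem}

Their Appendix~D also treats single-arm incentives when each type's choice is an arbitrary function of the set of tied arms. Theorem~\ref{thm:general} applies in this case, and the bound $O(\sqrt{KT\log N})$ survives too. Indeed, for each arm $a$, the $K$ thresholds $\max_k\mu^j_k-\mu^j_a$ cut $[0,1]$ into at most $2K+1$ points and intervals, on each of which every type's response to $ye_a$ is constant. Keeping a payment within $1/T$ of the infimum of each piece gives a cover of size at most $(2K+1)N$.

\section{Conclusion}

Both bounds come from viewing an arm as a chain of sets of types. The chains of $N$ arms contain at most $NK+1$ sets, which gives the upper bound. Conversely, $m^{M-1}$ chains realize the grid $[m]^M$, which gives the lower bound. For $K\ge3$ and $T\ge K^3$, the two bounds agree up to constants when $N$ is bounded or $\log N=\Omega(K)$. In between they differ by a factor $O(\sqrt{\log K})$, which we do not remove.

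\appendix

\section{Technical Lemmas}

The following are textbook facts about relative entropy; see, for example, \citet[Chapter~14]{lattimore2020}.

\begin{lemma}\label{lem:kl}
Let $P$ and $Q$ be laws of $(Z,Y_1,\dots,Y_T)$ under which $Z$ has the same distribution, and let each $Y_t$ take finitely many values.
\begin{enumerate}
\item \emph{Chain rule.} $\KL(Q\,\|\,P)=\sum_t\E_Q[\KL(Q_t\,\|\,P_t)]$, where $Q_t$ and $P_t$ are the conditional laws of $Y_t$ given $Z,Y_1,\dots,Y_{t-1}$.
\item \emph{Pinsker's inequality.} If $0\le f\le T$, then $\E_P[f]\le\E_Q[f]+T\sqrt{\KL(Q\,\|\,P)/2}$.
\item \emph{Bernoulli bound.} For $p,q\in(0,1)$, $\KL(\mathrm{Ber}(q)\,\|\,\mathrm{Ber}(p))\le(q-p)^2/(p(1-p))$.
\end{enumerate}
\end{lemma}

The third item is $\log z\le z-1$ applied to both terms of the divergence.

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Identify $\Pi$ with $[n]$, and let $\beta=1/\max\{2,\log(n/K)\}$. Then $\beta\le1/2$ and $(n/K)^\beta\le e$.

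\paragraph{Reduction to a known prior.}
Consider the finite zero-sum game in which the principal picks a deterministic algorithm, and the adversary picks a comparator $B\in[n]$ together with a deterministic rule mapping past offers to the next type. The adversary's payoff is $\sum_t(U(B,j_t)-U(\pi_t,j_t))$. By von Neumann's minimax theorem, it suffices to bound the expected payoff when the adversary's mixed strategy is arbitrary but known to the principal.

Use Thompson sampling: in each round, draw $\pi_t$ with fresh randomness from the current posterior law $w$ of $B$. Fix a round, condition on the principal's history, and discard the indices with $w_k=0$. Then $\pi_t$ is independent of $(B,j_t)$. Define the matrices
\[
D_{kl}=\E[U(k,j_t)\mid B=l]-\E[U(k,j_t)],\qquad
C_{kl}=w_k^{1/2}\,D_{kl}\,w_l^{(1-\beta)/2}.
\]
The expected regret of the round is $\rho=\sum_kw_kD_{kk}$.

\paragraph{Bounding the regret of a round.}
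The columns of $D$ are linear combinations of the $K$ vectors $U(\cdot,j)$, so $C$ has rank at most $K$. Let $H$ be the orthogonal projection onto the column space of $C$, and let $W=\operatorname{diag}(w_k^{\beta/2})$. Since $0\le H_{kk}\le1$ and $\tr H\le K$, H\"older's inequality gives
\[
\|WH\|_F^2=\sum_kw_k^\beta H_{kk}\le\sum_kw_k^\beta H_{kk}^{1-\beta}\le K^{1-\beta}.
\]
As $\rho=\tr(WC)=\tr(WHC)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:ratio}
\rho^2\le K^{1-\beta}\|C\|_F^2.
\end{equation}

\paragraph{Decrease of the potential.}
Let $w'$ be the posterior after the round. Fix $k$ and $l$, put $X=w'_l/w_l$, and write $\E_k$ for expectation given $\pi_t=k$. On that event $U(k,j_t)$ is observed, so the tower rule gives $\E_k[X]=1$ and $D_{kl}=\E_k[(X-1)U(k,j_t)]$. Since $|U|\le1$ and $\E_k\sqrt X\le1$,
\[
D_{kl}^2\le\bigl(\E_k|X-1|\bigr)^2\le\E_k\bigl[(\sqrt X-1)^2\bigr]\,\E_k\bigl[(\sqrt X+1)^2\bigr]\le8\bigl(1-\E_k\sqrt X\bigr).
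\]
The weighted AM--GM inequality gives $X^{1-\beta}\le(1-2\beta)X+2\beta\sqrt X$, and hence $\E_k[X^{1-\beta}]\le1-\beta D_{kl}^2/4$. Multiply by $w_kw_l^{1-\beta}$ and sum over $k$ and $l$. With $\Phi(w)=\sum_lw_l^{1-\beta}$, the result is
\begin{equation}\label{eq:drop}
\E[\Phi(w')]\le\Phi(w)-\frac\beta4\|C\|_F^2.
\end{equation}

\paragraph{Summing over rounds.}
Write $\rho_t$ for the value of $\rho$ in round $t$. Since $0\le\Phi\le n^\beta$, combining \eqref{eq:ratio} with \eqref{eq:drop} and telescoping gives
\[
\sum_{t=1}^T\E[\rho_t^2]\le\frac{4K^{1-\beta}n^\beta}{\beta}\le\frac{4eK}{\beta}.
\]
By Cauchy--Schwarz, the expected payoff is $\sum_t\E[\rho_t]\le\sqrt{4eKT/\beta}\le4\sqrt{KT/\beta}$. \qed

\end{document}
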